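\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb, amsfonts, amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cen}{{\rm Z}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Duf}{Duf}
\DeclareMathOperator{\Endo}{End}
\DeclareMathOperator{\Hom}{Hom}

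\title[The Duflo isomorphism for Sabinin algebras]{The Duflo isomorphism for
non-associative universal enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17D99, 17B35, 17D10, 20N05}

\begin{document}

\begin{abstract}
The centre of the universal enveloping algebra of an arbitrary
finite-dimensional Sabinin algebra $V$ of characteristic zero is
determined. It is isomorphic to the algebra of those elements of the
symmetric algebra of $V$ that are invariant under the inner mappings
of the corresponding formal loop. This extends Duflo's theorem to all
formal loops and, in particular, to Malcev algebras, Bol algebras and
Lie triple systems.

Duflo's formula always gives a linear bijection from the invariants
onto the centre. It is shown that the only obstruction to its being
multiplicative comes from the octonions, and that this obstruction
splits off as a polynomial tensor factor.
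\end{abstract}

\maketitle

\section{Introduction.}

A multiplication with a two-sided unit, defined near a point of a
manifold, does not have to be associative in order to have a Lie
theory. The tangent space at the unit carries a family of multilinear
operations which determine the Taylor series of the product \cite{MS}.
A vector space $V$ with such operations is called a {\em Sabinin
algebra}. Lie algebras, Malcev algebras, Bol algebras and Lie triple
systems are the Sabinin algebras of groups, Moufang loops, Bol loops
and Bruck loops respectively. In characteristic zero the category of
Sabinin algebras is equivalent to that of formal loops. The
distributions supported at the unit of the loop form a non-associative
algebra $U(V)$, the {\em universal enveloping algebra} of $V$, which
has a Poincar\'e--Birkhoff--Witt basis \cite{SU, P1, MP2}.

How much of the structure theory of the usual enveloping algebras
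survives is a different matter. Mostovoy and P\'erez-Izquierdo
\cite{MP1} discovered that $U(V)$ has very few ideals when $V$ is a Lie
triple system. They conjectured that for a simple system the
augmentation ideal is the only non-trivial one, and
P\'erez-Izquierdo \cite{P2} proved this for finite-dimensional central
simple systems. The examples in \cite{MP1} are treated by computing the
elements of $U(V)$ that commute with $V$. For Lie algebras, too, the
study of ideals starts from the centre, and there the centre is known
in full generality.

Let $S(V)$ be the symmetric algebra of $V$ and let
$\sigma\colon S(V)\to U(V)$ be the symmetrisation, which sends $v^k$ to
$((vv)v)\cdots v$. Write $\ad_v$ for the map $w\mapsto [v,w]=vw-wv$ on
$V$, and put
\[
d(v)=\frac12\tr\log\frac{\sinh(\ad_v/2)}{\ad_v/2},\qquad\quad
\Duf(\varphi)=\sigma(e^{d}\varphi).
\]
Here power series on $V$ act on $S(V)$ as differential operators with
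constant coefficients. The motivation for this paper is the following
theorem of Duflo \cite{Du}.

\begin{thm}
For a finite-dimensional Lie algebra $V$ of characteristic zero, $\Duf$
is an algebra isomorphism from $S(V)^{\ad V}$ onto the centre of $U(V)$.
\end{thm}

Beyond Lie algebras the centre has been known in special cases only.
Zhelyabin and Shestakov \cite{ZS} proved the theorems of Chevalley and
Kostant for semisimple Malcev algebras. The centre has been computed
for certain Malcev algebras of small dimension \cite{BT}, and it is
trivial for the simple triple systems of \cite{MP1,P2}. We shall
determine it for all Sabinin algebras.

\medskip

The formula for $\Duf$ makes sense for any $V$, but the adjoint
representation has to be replaced. Let $\g(V)$ be the Lie algebra of
formal vector fields generated by the logarithms of the left and right
translations of the loop of $V$. The linear parts of those elements of
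$\g(V)$ that vanish at the unit form a Lie algebra
$\h(V)\subseteq\gl(V)$. It describes the action of the inner mapping
group on the tangent space, and for a Lie algebra it is $\ad V$. Let $W$
be the smallest subspace of $V$ such that $S(V)^{\h(V)}\subseteq S(W)$.
Finally, let $\M$ be the seven-dimensional simple Malcev algebra of
traceless octonions, considered as the Sabinin algebra of the Moufang
loop $S^7$.

\begin{thm}\label{main.thm}
Let $V$ be a finite-dimensional Sabinin algebra over a field $F$ of
characteristic zero, and let $\cen(U(V))$ be the centre of $U(V)$.
\begin{itemize}
\item[i)] The map $\Duf$ is a linear bijection from $S(V)^{\h(V)}$ onto
$\cen(U(V))$.
\item[ii)] This bijection is multiplicative if and only if, over the
algebraic closure of $F$, no ideal of $V$ contained in $W$ is isomorphic
to $\M$.
\item[iii)] In all cases there is a canonical isomorphism of algebras
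\[\cen(U(V))\cong S(V)^{\h(V)}.\]
\end{itemize}
\end{thm}

Each ideal as in ii) contributes a tensor factor $F[c]$ to the
invariants, where $c$ is its Casimir element. The isomorphism in iii)
agrees with $\Duf$ on the elements $c$ and on the remaining factor.

In particular, for every Lie triple system the plain symmetrisation is
an algebra isomorphism onto the centre. We shall also see that, over an
algebraically closed field, a simple Sabinin algebra has a non-trivial
centre in its enveloping algebra only if it is a Lie algebra or $\M$.

\medskip

The centre of $U(V)$ is the algebra of invariant differential operators
on a homogeneous space of $\g(V)$. The description of such algebras is a
problem posed by Duflo \cite{Du2}; for symmetric spaces, and the special
role of the spheres, see \cite{Ro}. In our situation $\g(V)$ is, as a
rule, infinite-dimensional and preserves no connection, so that even i)
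is not evident. We shall use instead the fact that left and right
translations commute modulo the stabiliser of the unit, a property whose
importance for abstract loops was shown in \cite{NK}.

Several ideas in the proof come from the associative theory. The
multiplicativity is obtained by the method of Kashiwara and Vergne
\cite{KV}, and we rely on the solution of their problem for Lie algebras
\cite{AM,AT,AET}. The passage to the stabiliser of a generic linear form
is modelled on \cite{Du,DV}. Lemma~\ref{CS.lem} is a version, without a
metric, of the argument of Cartan and Schouten \cite{CS} and Wolf
\cite{Wo} on absolute parallelisms. What has to be added is that the
invariants cannot detect the variation of the canonical connection and
that, apart from $\M$, they cannot detect the traces of associators.

\medskip

The paper is organised as follows. Section~\ref{stuff.sec} collects the
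formal geometry that we need. Part i) of Theorem~\ref{main.thm} is proved
in Section~\ref{linear.sec}. In Section~\ref{stab.sec} we attach a subloop
to a linear form on an ideal, and in Section~\ref{trace.sec} these subloops
are used to study traces. The proof of the theorem is completed in
Section~\ref{KV.sec}, and Section~\ref{examples.sec} contains some
consequences.

About the notation: $\g(V)$, $\h(V)$, the centre and the invariants all
commute with extensions of the field, so we assume that $F$ is
algebraically closed, except at the end of Section~\ref{KV.sec}. An
element is central if it commutes and associates with everything. We
think of $S(V)$ both as polynomials on $V^*$ and as distributions on $V$
supported at $0$. The natural action of $X\in\gl(V)$ on a tensor $P$ is
written $X\cdot P$.


\section{Some properties of translations in formal loops.}\label{stuff.sec}

Let $Q$ be the formal loop of $V$ and $e$ its unit. By points of $Q$ we
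mean points with coordinates in the maximal ideal $\m$ of a
finite-dimensional local commutative algebra, which is omitted from the
notation. The letters $\ep,\ep'$ stand for additional scalars of square
zero. An automorphism of the formal manifold $Q$ which is the identity
modulo $\m$ is the flow $e^Y$ of a unique vector field $Y$ with
coefficients in $\m$. Thus a Lie algebra $\g$ of formal vector fields gives
a group $G=\exp(\g\otimes\m)$, and stabilisers in $G$ are the exponentials of
stabilisers in $\g$. By definition, $\g(V)$ is the smallest $\g$ for which
$G$ contains all the translations $L_x$ and $R_x$.

It will be convenient to allow more vector fields. A {\em pair} $(Q,\g)$
consists of $Q$ and a Lie algebra of vector fields $\g\supseteq\g(V)$. We
write $\g_0$ and $G_0$ for the stabilisers of $e$, and $\h\subseteq\gl(V)$ for
the algebra of linear parts of the elements of $\g_0$.

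For $a\in V$ the maps $y\mapsto \ep a\cdot y$ and $y\mapsto y\cdot\ep a$
define vector fields $\lambda_a,\rho_a\in\g$, and
$[\lambda_a,\rho_b]$ vanishes at $e$. We trivialise the tangent bundle by
means of the $\rho_a$, that is, by the differentials of the $L_y$. The value
of a vector field $Y$ at $y$ then becomes a vector $Y_y$ of $V$. The
differential of $g\in G$ at $y$ becomes an operator $g^y$. It is the linear
part of $L_{gy}^{-1}gL_y\in G_0$, so $g^y\in\exp(\h\otimes\m)$. For $Y\in \g$
define $Y^y\in\h$ by $(e^{\ep Y})^y=1+\ep Y^y$; then
\[ [Y,\rho_b]_y=-Y^y b.\]
In particular, $T_y(a,b)=[\rho_a,\rho_b]_y$ satisfies
$T_y(a,\cdot)=-\rho_a^y\in\h$. We have $T_e(a,b)=[a,b]$. Put
$\exp v=e^{\rho_v}e$. Since $\rho_v$ acts on distributions as the right
multiplication by $v$, the map induced by $\exp$ on distributions is
$\sigma$.

\begin{lem}\label{centre.lem}
If $\g=\g(V)$, then $\cen(U(V))=U(V)^{\g_0}$.
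\end{lem}
\begin{proof}
Evaluation at $1$ identifies the operators on $U(V)$ that commute with all
left and right multiplications with the central elements. These are the
operators that commute with all $L_x$ and $R_x$, that is, with $\g$. By the
Poincar\'e--Birkhoff--Witt theorem, the $\g$-module $U(V)$ is induced from the
trivial $\g_0$-module $F1$. Hence its endomorphisms correspond to
$U(V)^{\g_0}$.
\end{proof}

Let $N\subseteq V$ be $\h$-stable. The fields $\rho_r$ with $r\in N$ span a
$G$-invariant distribution, which is involutive because
$T_y(r,\cdot)\in\h$. Its leaves are the cosets of the normal subloop
$\exp N$, and $N$ is an ideal of $V$. We obtain pairs on the quotient loop,
written $Q/N$, and on $\exp N$; for the latter one restricts the fields tangent
to $\exp N$. The corresponding algebras of linear parts are the images of $\h$
in $\gl(V/N)$ and $\gl(N)$. Conversely, every ideal of $V$ is $\h(V)$-stable.
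The constructions below are compatible with passing to these pairs.

Let $\cP$ be the $\h$-module of all bilinear maps $P\colon V\times V\to V$
such that $P(a,\cdot)$ and $P(\cdot,a)$ lie in $\h$ for all $a$. It contains the
values of $T$. Its symmetric elements form the first prolongation $\h^{(1)}$.

\begin{lem}\label{structure.lem}\
\begin{itemize}
\item[i)] For every $Y\in\g$ there is a function $q_Y$ with values in
$\h^{(1)}$ such that
\[(\rho_aY^y)b=\tfrac12\bigl(Y^y\cdot T-Y(T)\bigr)(a,b)+q_Y(a,b).\]
\item[ii)] Put $\alpha(x,y)=R_y^x$ and $\beta(x,y)=L_x^y$. Let
$N'\subseteq N$ be $\h$-stable and suppose that $P(N,N)\subseteq N'$ for all
$P\in\cP$. Then the operators induced by $\alpha$ and $\beta$ on $N/N'$ depend
only on the classes of $x$ and $y$ in $Q/N$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\omega$ be the $V$-valued form with $\omega(\rho_a)=a$, so that its
exterior derivative is $-T$. Pulling this equation back by $g\in G$ we get
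\begin{equation}\label{structure.eq}
(\rho_ag^y)b-(\rho_bg^y)a=g^yT_y(a,b)-T_{gy}(g^ya,g^yb).
\end{equation}
For $g=e^{\ep Y}$ this gives the skew-symmetric part of $(\rho_aY^y)b$ stated in
i). That part lies in $\cP$, and $\rho_aY^y\in\h$, so the symmetric part lies in
$\h^{(1)}$.

The pull-back of $\omega$ by the product is $\alpha\omega_1+\beta\omega_2$, the
indices referring to the two factors of $Q\times Q$. Hence
\[(\rho_a^{1}\beta)b-(\rho_b^{2}\alpha)a=-T_{xy}(\alpha a,\beta b).\]
It follows that the bilinear map sending $(\alpha a,\beta b)$ to
$(\rho^1_a\beta)b$ lies in $\cP$, and so does the one sending it to
$(\rho^2_b\alpha)a$. By (\ref{structure.eq}) the same holds for
$(\beta a,\beta b)\mapsto(\rho^2_a\beta)b$ and
$(\alpha a,\alpha b)\mapsto(\rho_a^1\alpha)b$. Thus the derivatives of $\alpha$
and $\beta$ along $N$ vanish on $N/N'$.
\end{proof}

Consider the torsion-free connection
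$\nabla_{\rho_a}\rho_b=\frac12[\rho_a,\rho_b]$. Its geodesics are the integral
curves of the $\rho_a$. Its connection form $\frac12T(a,\cdot)$ takes values in
$\h$. Hence so does its curvature $\cR(a,b)$, and the covariant derivatives of
$q_Y$ take values in $\h^{(1)}$. Lemma~\ref{structure.lem}\,i) says that the Lie
derivative of $\nabla$ along $Y$ is $q_Y$. Therefore, for $X\in\g_0$ we have at
the point $e$
\begin{equation}\label{variation.eq}
(X^e\cdot\cR)(a,b)=(\nabla_bq_X)(a,\cdot)-(\nabla_aq_X)(b,\cdot).
\end{equation}
The definition of the curvature gives
$\cR(a,b)b=-\frac12(\rho_bT)(a,b)-\frac14T(T(a,b),b)$. Since
$-(\rho_bT)(a,b)=q_{\rho_a}(b,b)$, at $e$ this reads
\begin{equation}\label{jacobi.eq}
\cR(a,b)b=-\tfrac14\ad_b^2a+\tfrac12q_{\rho_a}(b,b).
\end{equation}

\begin{lem}\label{CS.lem}
Suppose that $q_Y=0$ for all $Y\in\g$. Then the map $v\mapsto\ad_v^2$ is
$\h$-equivariant, $(V,[\,,\,])$ is a Malcev algebra, and all the operations of
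$V$ are given by universal polynomials in the bracket. If the bracket satisfies
the Jacobi identity, $Q$ is a formal group.
\end{lem}
\begin{proof}
The equivariance follows from (\ref{variation.eq}) and (\ref{jacobi.eq}). Applied
to $\ad_a\in\h$ it gives
$[\ad_a,\ad_b^2]=\ad_{[a,b]}\ad_b+\ad_b\ad_{[a,b]}$, which is the Malcev
identity.

Let $J(a,b,c)$ be the cyclic sum of $T(T(a,b),c)$. For $Y=\rho_c$,
Lemma~\ref{structure.lem}\,i) becomes
\[2(\rho_aT)(b,c)=J(a,b,c)-(\rho_cT)(a,b).\]
So $(\rho_aT)(b,c)$ is totally skew-symmetric and equals $\frac13J(a,b,c)$. This
differential equation expresses $T$ along $\exp tv$ in terms of $T_e$, and the
structure equation then expresses $\omega$ in exponential coordinates. Finally,
$L_x$ preserves geodesics, so $x\cdot\exp b=e^{\rho_b}x$. If the Jacobi identity
holds, $T$ is constant and this product is a group law.
\end{proof}

Under the hypothesis of the lemma we shall simply say that $V$ {\em is} a Malcev
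algebra; its ideals are then the ideals for the bracket. This agrees with our
convention for $\M$: the translations of $S^7$ generate $\so(8)$, so
$\h(\M)=\so(7)$, whose prolongation is zero.

We shall use the following facts about finite-dimensional Malcev algebras
\cite{Ku,Ra}. If the Killing form $\tr\ad_v^2$ is zero, the algebra is solvable.
If it is non-degenerate, the algebra is a direct sum of simple ideals, and the
quotient of any Malcev algebra by its solvable radical is such a sum. A simple
Malcev algebra is either Lie or isomorphic to $\M$. A solvable minimal ideal has
zero product. Consequently, a minimal ideal with non-zero product is a simple
direct summand.


\section{Invariants and central elements}\label{linear.sec}

For a pair $(Q,\g)$ put $B=S(V)^\h$. The smallest subspace $W$ with
$B\subseteq S(W)$ is spanned by the differentials $d\varphi(f)\in V$, where
$\varphi\in B$ and $f\in V^*$. It is $\h$-stable, and passing to the pair on
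$\exp W$ does not change $B$. Call a pair {\em reduced} if $W=V$. For a reduced
pair
\begin{equation}\label{rank.eq}
\text{$\h$ contains no operator of rank one.}
\end{equation}
Indeed, if $v\mapsto u(v)r$ were in $\h$, the derivative of every invariant along
$u\in V^*$ would vanish.

Fix $\varphi\in B$, $f\in V^*$ and $q\in\h^{(1)}$. Write $w=d\varphi(f)$. Let
$H\colon V^*\to V$ and $H'\colon V^*\times V^*\to V$ be the second and the third
differentials of $\varphi$ at $f$, and define $q_f\colon V\to V^*$ by
$q_f(a)=f\circ q(a,\cdot)$.

\begin{lem}\label{hessian.lem}
We have $q(w,\cdot)=-Hq_f$ and $Hq_fH=0$. In particular, $q(w,\cdot)^2=0$.
\end{lem}
\begin{proof}
For $X\in\h$ the invariance of $\varphi$ means that $f(Xw)=0$. Differentiating
with respect to $f$ we obtain
\[\eta(Xw)+f(XH\eta)=0,\qquad
\eta(XH\eta')+\eta'(XH\eta)+f(XH'(\eta,\eta'))=0.\]
The first of these equations, with $X=q(a,\cdot)$, gives $q(w,\cdot)=-Hq_f$. Now
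take $X=q(w,\cdot)$. Then $f(Xa)=f(q(a,w))=0$ for all $a$, and the second equation
says that $XH$ is skew-symmetric. But $XH=-Hq_fH$ is symmetric.
\end{proof}

\begin{lem}\label{nil.lem}
For a reduced pair the operators $q(a,\cdot)$, with $q\in\h^{(1)}$ and $a\in V$, act
trivially on every composition factor of the $\h$-module $V$.
\end{lem}
\begin{proof}
The statement concerns only $\h$ and $B$, and it becomes stronger if $\h$ is
enlarged. So assume that $\h$ is the Lie algebra of the connected algebraic group
that fixes $B$. Let $\uu$ be the Lie algebra of its unipotent radical, and put
\[V^0=\{a\in V\,\vert\, q(a,\cdot)\in\uu \text{ for all } q\in\h^{(1)}\}.\]
Suppose that $V^0\ne V$. The elements $a\in V/V^0$ for which all the
$q(a,\cdot)$ are nilpotent form a closed invariant cone. It is non-zero by
Lemma~\ref{hessian.lem}, since the vectors $w$ span $V$. Hence it contains an
eigenvector $a$ of a Borel subgroup. Note that $\uu$ acts trivially on the
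submodule generated by $a$.

The classes of the $q(a,\cdot)$ form a non-zero Borel-stable subspace of
$\h/\uu$ which consists of nilpotent elements. It contains, therefore, a highest
root vector $e_+$ of a simple factor. Complete $e_+$ to a standard triple
$e_+,e_0,e_-$ and lift $e_-$ to a weight vector of $\h$. Choose a weight vector $q$
with $q(a,\cdot)\equiv e_+$ modulo $\uu$. Then
\[(e_-\cdot q)(a,\cdot)\equiv -e_0-q(e_-a,\cdot).\]
The left-hand side is nilpotent and has weight zero, so it vanishes in $\h/\uu$.
Thus $q(e_-a,\cdot)\equiv-e_0$. In particular $e_-a\neq0$, so that $e_0a=ka$ with
$k>0$. The symmetry of $q$ now gives, in $V/V^0$,
\[ka=e_+e_-a=q(a,e_-a)=q(e_-a,a)=-e_0a=-ka,\]
a contradiction.
\end{proof}

Let $\q$ be the ideal of power series on $V$ generated by the coordinates of the
quadratic maps $v\mapsto q(v,v)$ with $q\in\h^{(1)}$.

\begin{lem}\label{quadrics.lem}
For a reduced pair, $\q B=0$.
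\end{lem}
\begin{proof}
Let $L$ be the image of $H$. It carries the non-degenerate symmetric form
$(H\eta,t)=\eta(t)$, and $H=\sum t_i\otimes t_i$ for an orthonormal basis $t_i$ of
$L$. We have to show that $\sum q(t_i,t_i)=0$.

By Lemma~\ref{hessian.lem}, $q(w,H\eta)=0$ for all $f$. Differentiating, we get
\[q(H\eta',H\eta)=-q(w,H'(\eta,\eta'))=Hq_fH'(\eta,\eta').\]
So $q(L,L)\subseteq L$, and
$\eta''(q(H\eta',H\eta))=f(q(H\eta'',H'(\eta,\eta')))$. On the other hand, the
derivative of the identity $f(q(H\eta,H\eta))=0$ along $\eta$ is
\[\eta(q(H\eta,H\eta))+2f(q(H\eta,H'(\eta,\eta)))=0.\]
Together these give $3(q(t,t),t)=0$ for $t=H\eta$. Linearising and contracting, we
obtain
\[\Bigl(\sum q(t_i,t_i),t\Bigr)=-2\sum(q(t,t_i),t_i)=-2\tr_Lq(t,\cdot).\]
This is zero, because $q(t,\cdot)$ is nilpotent by Lemma~\ref{nil.lem}.
\end{proof}

\begin{prop}\label{linear.prop}
For any pair, $\Duf$ is a bijection from $B$ onto $U(V)^{\g_0}$.
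\end{prop}
\begin{proof}
The leading term of an element of $U(V)^{\g_0}$ lies in $B$, and $\Duf$ preserves
leading terms. So it is enough to prove that $\Duf(B)\subseteq U(V)^{\g_0}$. For
$w\in W$ the image of $\ad_w$ lies in $W$. Hence the restriction of $\Duf$ to $S(W)$
is the Duflo map of $W$, and we may assume that the pair is reduced.

Let $X\in\g_0$ and $g=e^{\ep X}$. The velocity of the curve $g\exp tv$ is
$v+\ep X^{\exp tv}v$. By Lemma~\ref{structure.lem}\,i) its derivative in $t$ is
$\ep q_X(v,v)$, which vanishes modulo $\q$. Thus $g\exp v\equiv\exp (g^ev)$ modulo
$\q$. In other words, in exponential coordinates $X$ differs from its linear part by
a vector field with coefficients in $\q$. By Lemma~\ref{quadrics.lem},
$\sigma(B)\subseteq U(V)^{\g_0}$.

It remains to see that $e^dB\subseteq B$, and for this it suffices to show that
$\h d\subseteq\q$. Let $\cR_v$ be the operator $a\mapsto\cR(a,v)v$. By
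(\ref{jacobi.eq}), $d$ is congruent modulo the $\h$-stable ideal $\q$ to a linear
combination of the $\tr\cR_v^k$. The derivative of $\tr\cR_v^k$ along $X^e$ is
$-k\tr(\cR_v^{k-1}(X^e\cdot\cR)_v)$. By (\ref{variation.eq}) and (\ref{jacobi.eq}),
modulo $\q$ this is a multiple of
\[\tr\bigl(\ad_v^{2k-2}\circ(\nabla_vq_X)(v,\cdot)\bigr),\]
and this trace vanishes by Lemma~\ref{nil.lem}.
\end{proof}

Together with Lemma~\ref{centre.lem}, this proves Theorem~\ref{main.thm}\,i).


\section{The stabiliser of a linear form}\label{stab.sec}

In this section $\g=\g(V)$. Let $E$ be a subalgebra of $V$. The translations of $Q$
by the points of $\exp E$ generate a subalgebra of $\g$. Denote by
$\h_E\subseteq\h$ the linear parts of its elements that vanish at $e$. By an {\em
$E$-module} we shall mean a subquotient of the $\h_E$-module $V$. Call it {\em
associative} if the linear parts of
\begin{equation}\label{inner.eq}
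L_{xy}^{-1}L_xL_y,\qquad R_{xy}^{-1}R_yR_x,\qquad L_x^{-1}R_y^{-1}L_xR_y
\end{equation}
act on it trivially for all $x,y\in\exp E$.

Let $N$ be an ideal of $V$ and $n\in N^*$. Let $\n$ be the kernel of the action of
$\g$ on $Q/N$; it contains $\lambda_r$ and $\rho_r$ for $r\in N$. Define
$\nu\in\n^*$ by $\nu(Y)=n(Y_e)$. The group $G$ acts on $\n^*$ by
$(g\nu)(Y)=\nu(g_*^{-1}Y)$, and we denote the stabiliser of $\nu$ by $K$. An element
$k\in G_0$ lies in $K$ if and only if $k^e$ fixes $n$. Note also that
\begin{equation}\label{component.eq}
(L_x\nu)(Y)=n(Y_x).
\end{equation}
Put
\[V_n=\{v\in V\,\vert\, n(X^ev)=0\text{ for all }X\in\n\cap\g_0\}.\]

\begin{lem}\label{subloop.lem}
The subspace $V_n$ is a subalgebra, $\exp V_n=Ke$, and $L_x,R_x\in K$ for all
$x\in \exp V_n$.
\end{lem}
\begin{proof}
If a field $Y$ annihilates $\nu$, then $\nu([Y,X])=0$ for $X\in\n\cap\g_0$, that is,
$Y_e\in V_n$. Conversely, if $v\in V_n$, then $\rho_v$ annihilates $\nu$, since
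$\n=(\n\cap\g_0)+\lambda_N$ and $[\rho_v,\lambda_r]_e=0$. Hence $Ke=\exp V_n$.

Let $x=ge$ with $g\in K$, and write $L_x=gk$ with $k\in G_0$. For $r\in N$ put
$Y=g_*^{-1}\rho_r$. By (\ref{component.eq}),
\[n((k^e)^{-1}Y_e)=(L_x\nu)(\rho_r)=n(r)=(g\nu)(\rho_r)=n(Y_e).\]
As $r$ runs over $N$, so does $Y_e$. Therefore $k\in K$ and $L_x\in K$. The same
argument in the opposite loop shows that $R_x\in K$. In particular, $Ke$ is a
subloop.
\end{proof}

Call $n$ {\em generic} if $\h n\subseteq N^*$ has the largest possible dimension.

\begin{lem}\label{modules.lem}
The $V_n$-module $V/V_n$ is associative. If $n$ is generic, all the composition
factors of the $V_n$-module $N$ are associative.
\end{lem}
\begin{proof}
The group $K$ acts on the space $\cE=\g\nu$. Consider its subspaces
$\cE_\lambda=\lambda_V\nu$, $\cE_\rho=\rho_V\nu$ and $\cE_0=\g_0\nu$. By
Lemma~\ref{subloop.lem},
\[\cE=\cE_\lambda\oplus\cE_0=\cE_\rho\oplus\cE_0.\]
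As modules for $K\cap G_0$, we have $\cE/\cE_0\cong V/V_n$ and $\cE_0\cong\h n$. For
$X\in\h$ we write $X\nu$ for the value on $\nu$ of any field in $\g_0$ with linear
part $X$. Fix $x\in\exp V_n$.

First we show that
\begin{equation}\label{first.eq}
L_{x\cdot\ep a}\nu=\nu+\ep L_x(\lambda_a\nu).
\end{equation}
Let $y=\ep a$ and $z=\ep'r$ with $r\in N$. The map $R_{yz}^{-1}R_zR_y$ fixes $e$, acts
trivially on $Q/N$, and is the identity if $\ep$ or $\ep'$ is zero. So it equals
$e^{\ep\ep'Y}$ with $Y\in\n\cap\g_0$. Applying it to $x$, we find that
$(xy)z=x(y(z+\ep\ep'Y_x))$. By (\ref{component.eq}), $n(Y_x)=\nu(Y)=0$. Thus the linear
part of $L_{xy}^{-1}L_xL_y$ fixes $n$, which proves (\ref{first.eq}).

Next, let $Y\in\g$ and $r\in N$. Since $[Y,\rho_r]\in\n$, formula
(\ref{component.eq}) gives $n(Y^xr)=n(Y^er)$. Write $e^{\ep Y}L_x=L_{x\cdot\ep Y_x}k$,
where $k\in G_0$ has the linear part $1+\ep Y^x$. Applying both sides to $\nu$ and using
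(\ref{first.eq}), we get
\[Y\nu=L_x(\lambda_{Y_x}\nu+Y^e\nu).\]
We use this three times. For $Y=\lambda_a$ we have $Y^e=0$, so $L_x$ preserves
$\cE_\lambda$. For $Y\in\g_0$ we see that $L_x$ acts trivially on $\cE/\cE_\lambda$. For
$Y=\rho_b$ we have $Y_x=b$ and $Y^e\nu=(\rho_b-\lambda_b)\nu$, so $L_x$ fixes $\cE_\rho$
pointwise. By symmetry, $R_x$ preserves $\cE_\rho$, acts trivially on $\cE/\cE_\rho$ and
fixes $\cE_\lambda$ pointwise.

It follows that $(L_x-1)(R_y-1)=0=(R_y-1)(L_x-1)$ on $\cE$ for $x,y\in\exp V_n$. So the
third map in (\ref{inner.eq}) acts trivially on $\cE$. The first one acts trivially on
$\cE_\rho\cong\cE/\cE_0$ and on $\cE/\cE_\lambda\cong\cE_0$, and similarly for the second
one. Hence all three act trivially on $V/V_n$ and on $\h n$.

Finally, if $n$ is generic, each $X\in\h$ with $Xn=0$ extends to a local section $X(n')$ of
the bundle of stabilisers. Differentiating $X(n')n'=0$ we see that $X$ acts trivially on
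$N^*/\h n$.
\end{proof}


\section{Traces of associators}\label{trace.sec}

By an {\em operator} we shall mean a formal series $D(x,y)w$ in the free Sabinin algebra on
$x,y,w$ which is linear in $w$. It can be evaluated in any $V$ and on any $E$-module, and
it defines the power series $\tr D(x,y)$ on $V\times V$. The specialisation of $D$ to Lie
algebras is a non-commutative power series $D^\flat$ in $\ad_x$ and $\ad_y$. We say that $D$
is {\em null} if $D^\flat=0$.

The differential of the product makes the tangent bundle of $Q$ into a loop, with
\[(x,a)(y,b)=(xy,\alpha(x,y)a+\beta(x,y)b).\]
Its Sabinin algebra is $V\oplus\ep V$. For an $E$-module $M$ the same formula defines a loop
$\exp E\ltimes M$, and the action of $D(x,y)$ on $M$ can be computed in the Sabinin algebra of
this loop.

\begin{lem}\label{null.lem}
A null operator acts by zero on every associative module.
\end{lem}
\begin{proof}
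Put $\gamma(x)=R_x^e$. The triviality of the three maps (\ref{inner.eq}) on $M$ means that
$\beta(x,y)=1$, $\alpha(x,y)\gamma(x)=\gamma(xy)$ and $\alpha(x,y)=\gamma(y)$. So
$(x,a)\mapsto(\gamma(x),a)$ is a homomorphism from $\exp E\ltimes M$ to the group with the
product $(s,a)(s',b)=(s's,s'a+b)$. It is injective on $M$.
\end{proof}

Call $V$ {\em exceptional} if it has a subalgebra $E$ with an ideal $E'$ such that
$E/E'\cong\M$ and all the composition factors of the $E$-modules $E'$ and $V/E$ are
associative.

\begin{lem}\label{minimal.lem}
Suppose that the pair $(Q,\g(V))$ is reduced and that $V$ is not exceptional. Let $Z_0$ be
a subspace of dimension at most one annihilated by $\h$, and let $M=N/Z_0$ be a minimal
ideal of $V/Z_0$. Then, for every null $D$, the series $\tr D(x,y)$ depends only on the
classes of $x$ and $y$ modulo $N$.
\end{lem}
\begin{proof}
The trace on $V/N$ has this property, and the trace on $Z_0$ is zero. So we only need to
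consider the trace on $M$. The subspace
\[C=\{c\in V\,\vert\,P(c,N)\subseteq Z_0\text{ for all }P\in\cP\}\]
is $\h$-stable and contains $Z_0$. If $N\subseteq C$, then by Lemma~\ref{structure.lem}\,ii)
the loop $Q\ltimes M$ maps homomorphically onto a loop $(Q/N)\ltimes M$, and we are done.
Assume, therefore, that $N\cap C=Z_0$.

The ideal $\p=\{X\in\h\,\vert\,XV\subseteq N\}$ of $\h$ contains $P(r,\cdot)$ and $P(\cdot,r)$
for all $P\in\cP$ and $r\in N$. We claim that it acts irreducibly on $M$. Since $M$ is an
irreducible $\h$-module, it is an isotypic semisimple $\p$-module. The elements of $\cP$ induce
products on $M$, whose values span $M$. If $c,c'\in\Endo_\p(M)$, then
\[cc'P(m,m')=P(cm,c'm')=c'cP(m,m').\]
So $\Endo_\p(M)$ is commutative, and the claim follows. By Burnside's theorem, the associative
algebra generated by $\p$ maps onto $\Endo(M)$.

Next, no non-zero $X\in\p$ annihilates $N$. Indeed, such elements are stable under the left
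multiplication by any $X'\in\p$, since $X'X=[X',X]$. If there were one, its image would not lie
in $Z_0$, by (\ref{rank.eq}). We could then multiply it on the left so as to make its image
modulo $Z_0$ one-dimensional. One more multiplication, which annihilates $Z_0$, would give an
element of $\h$ of rank one, contrary to (\ref{rank.eq}).

Now let $q\in\h^{(1)}$. For $r\in N$ the image of $q(r,\cdot)$ lies in $Z_0$ by
Lemma~\ref{nil.lem}, so $q(N,V)=0$ by (\ref{rank.eq}). For $X\in\p$ the operator
$(X\cdot q)(a,\cdot)=Xq(a,\cdot)$ then lies in $\p$ and annihilates $N$; hence it is zero. Taking
$X=P(\cdot,r)$ we see that $q$ takes values in $C$.

By Lemma~\ref{CS.lem}, $V/C$ is a Malcev algebra, and $M$ is a minimal ideal in it. If
$[M,M]=0$, every monomial with two entries in $M$ vanishes, and the action of $D(x,y)$ on $M$
depends only on $x$ and $y$ modulo $N$. Otherwise $M$ is a simple direct summand of $V/C$. If it
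is a Lie algebra, $D$ acts on it by zero. The remaining case $M\cong\M$ does not occur, since $V$
would be exceptional with $E=N$ and $E'=Z_0$.
\end{proof}

\begin{prop}\label{trace.prop}
Let $V$ be non-exceptional, let $D$ be a null operator and put $t=\tr D$. Then for all
$\varphi,\psi\in S(V)^{\h(V)}$ and $f\in V^*$
\begin{equation}\label{trace.eq}
\bigl(e^t(\varphi\otimes\psi)\bigr)(f,f)=\varphi(f)\psi(f).
\end{equation}
\end{prop}
\begin{proof}
We use induction on $\dim V$. Suppose first that $W\neq V$. The $W$-module $V/W$ is trivial.
Hence $W$ is not exceptional, and $t$ restricts to the corresponding trace for $W$. Since
$\varphi$ and $\psi$ lie in $S(W)^{\h(W)}$, the induction hypothesis applies.

Now let $W=V$. Take for $Z_0$ a line annihilated by $\h$ if there is one, and $Z_0=0$ otherwise.
If $V=Z_0$, then $t=0$. If not, choose $N$ as in Lemma~\ref{minimal.lem}. It is sufficient to
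prove (\ref{trace.eq}) when $n=f\vert_N$ is generic.

The subspace $N_0=V_n\cap N\cap\ker n$ is stable under $K\cap G_0$, so it is an ideal of $V_n$.
Put $V_1=V_n/N_0$. Then $\dim V_1<\dim V$. Indeed, otherwise $V_n=V$ and $\dim N=1$, so that
$Z_0=0$. By Lemma~\ref{subloop.lem} the algebra $\h$ would then annihilate $n$, and therefore $N$,
contrary to the choice of $Z_0$.

By Lemma~\ref{modules.lem}, the composition factors of the $V_n$-modules $V/V_n$ and $N_0$ are
associative. This has two consequences. First, $V_1$ is not exceptional: otherwise the preimages
of $E$ and $E'$ in $V_n$ would make $V$ exceptional. Second, by Lemma~\ref{null.lem} the restriction
of $t$ to $V_n\times V_n$ is the trace $t_1$ of $D$ for $V_1$.

Let $\mathbb A\subseteq V^*$ be the affine space of the forms that extend $n$. By
Lemma~\ref{minimal.lem}, the operator $e^t$ involves only derivatives tangent to
$\mathbb A\times\mathbb A$. For $f'\in\mathbb A$ and $X\in\n\cap\g_0$ we have
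\[n(X^ed\varphi(f'))=f'(X^ed\varphi(f'))=0,\]
so $d\varphi(f')\in V_n$. Consequently, $\varphi\vert_{\mathbb A}$ is the pull-back of a polynomial
$\varphi_1$ on the image $\mathbb A_1$ of $\mathbb A$ in $V_1^*$, and similarly for $\psi$. The
left-hand side of (\ref{trace.eq}) equals $(e^{t_1}(\varphi_1\otimes\psi_1))(f_1,f_1)$, where
$f_1\in\mathbb A_1$ is the image of $f$.

The polynomials $\varphi_1$ and $\psi_1$ are invariant under $K\cap G_0$, and hence under $\h(V_1)$.
The space $\mathbb A_1$ is either all of $V_1^*$, or a hyperplane $z=1$, where $z$ spans
$(V_n\cap N)/N_0$ and is annihilated by $\h(V_1)$. In the second case we extend $\varphi_1$ and
$\psi_1$ to invariant polynomials on $V_1^*$ by homogenising with $z$; the operator $e^{t_1}$ is
tangent to $\mathbb A_1\times\mathbb A_1$. In both cases (\ref{trace.eq}) follows from the induction
hypothesis for $V_1$.
\end{proof}

It turns out that an exceptional algebra which is spanned by the differentials of its invariants has
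a very simple form.

\begin{lem}\label{split.lem}
Let $(Q,\g)$ be a reduced pair with $V$ exceptional. Then $V=I\oplus V'$, where $I$ and $V'$ are
$\h$-stable, $I\cong\M$, and
\[S(V)^\h=F[c]\otimes S(V')^\h\]
with $c\in S^2(I)$ the Casimir element of the Killing form of $I$.
\end{lem}
\begin{proof}
The algebra $\h_E$ acts on $E/E'$ as $\so(7)$. Consider its ideal of elements that act trivially on
the composition factors of $E'$ and $V/E$. This ideal contains the logarithms of the linear parts of
(\ref{inner.eq}). These act non-trivially on $E/E'$, since $\M$ is not a Lie algebra. So the ideal maps
onto $\so(7)$, with nilpotent kernel. Let $\s\cong\so(7)$ be its Levi subalgebra. Then $V=I\oplus V'$,
where $\s$ acts trivially on $V'$, and $I\subseteq E$ is the standard $\s$-module, which maps
isomorphically onto $E/E'$.

Let $M=N/N'$ be the composition factor of the $\h$-module $V$ on which $\s$ acts non-trivially. By
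Lemmas~\ref{nil.lem} and~\ref{CS.lem} it is a Malcev algebra, on which $v\mapsto\ad_v^2$ is
$\h$-equivariant. The image of $E\cap N$ in $M$ has $E/E'$ as a quotient, so $M$ is neither solvable nor
Lie. Its Killing form is then non-zero and $\h$-invariant, hence non-degenerate, and $M$ is a sum of
simple ideals. Each of these is spanned by the elements $\ad_v^2v'$ with $v,v'$ in it, and so is
$\h$-stable. Therefore $M\cong\M$, $N=I\oplus N'$, and $\h$ acts on $M$ as $\so(7)$.

By (\ref{variation.eq}) and Lemma~\ref{nil.lem}, the map $V\times V\to\so(M)$ induced by the curvature is
$\h$-equivariant. Hence
\[V''=\{v\in V\,\vert\,\cR(v,N)\text{ acts trivially on }M\}\]
is $\h$-stable. For $v\in V'$ the map $\cR(v,\cdot)\colon N\to\so(M)$ is $\s$-equivariant and, therefore,
zero. On the other hand, $V''\cap I=0$ by (\ref{jacobi.eq}). So $V'=V''$ is $\h$-stable, and
\[\h\subseteq\gl(I)\oplus\gl(V')\oplus\Hom(I,V').\]
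The last summand is an isotypic component for $\s$, and each of its non-zero $\s$-submodules contains
operators of rank one. By (\ref{rank.eq}), $\h$ has no component there, so $I$ is $\h$-stable and $I\cong M$.
Thus $\h$ is the sum of $\s$ and an ideal that annihilates $I$, and the formula for the invariants follows.
\end{proof}


\section{The Kashiwara--Vergne equations for formal loops}\label{KV.sec}

Let $\cF$ be the free Sabinin algebra on $x$ and $y$, and let $u\mapsto u^\flat$ be its map onto the free Lie
algebra. The series $m(x,y)=\log(\exp x\cdot\exp y)$ lies in the completion of $\cF$, see \cite{MP2,MPS}, and
$m^\flat$ is the Baker--Campbell--Hausdorff series.

Let $\cH$ be the graded Lie algebra of those operators whose values lie in $\h(V)$ for every
finite-dimensional $V$. It contains $\ad_u$ for all $u\in\cF$. Since $\h(V)=\ad V$ for Lie algebras, each
$D\in\cH$ satisfies $D^\flat=\ad_a$ for some Lie series $a$. Write $\cH_0$ for the ideal of null operators in
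$\cH$.

\begin{lem}\label{lift.lem}
Every homogeneous $u\in\cF$ with $u^\flat=0$ lies in $\cH_0x+\cH_0y$.
\end{lem}
\begin{proof}
We show first that $u\in\cH x+\cH y$. Let $k\geq2$ be the degree of $u$ and let $V=\cF/\cF_{>k}$. The Taylor
coefficients of the generators of $\g(V)$, and hence of their brackets, are Sabinin polynomials in elements
of $V$. For each such field $Y$ the same is true of $Y-\rho_{Y_e}$, and these differences span $\g_0$. Since
$V$ is generated by $x$ and $y$, it follows that $\h=\h(V)$ consists of the values at $(x,y)$ of the elements
of $\cH$.

Let $f\in V^*$ vanish on $\h x+\h y$. By Lemma~\ref{subloop.lem} with $N=V$, the set
$V_f=\{v\,\vert\, f(\h v)=0\}$ is a subalgebra. It contains $x$ and $y$, so $f(\h V)=0$. The translations of the
loop of $V/\h V$ preserve the commuting fields $\rho_a$, so this loop is an abelian group. Hence $u\in\h V$ and
$f(u)=0$. This shows that $u=D_1x+D_2y$ with $D_i\in\cH$.

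Call {\em bracket polynomials} the elements of $\cF$ obtained from $x$ and $y$ by means of $[\,,\,]$ alone. Choose
bracket polynomials $a_i$ with $D_i-\ad_{a_i}\in\cH_0$. It remains to treat $[a_1,x]+[a_2,y]$, a bracket
polynomial which vanishes in the free Lie algebra. It lies in the ideal generated by the jacobians in the
anticommutative algebra of bracket polynomials. Therefore it is a sum of terms $Dp$, where $p$ is a bracket
monomial and $D\in\cH_0$ is either of the form $\ad_{[p',p'']}-[\ad_{p'},\ad_{p''}]$, or of the form
$\ad_{u'}$ with $u'^\flat=0$. For any $D\in\cH_0$,
\[D[p,p']=[D,\ad_p]\,p'-\ad_{Dp'}p,\]
and both operators on the right lie in $\cH_0$. By induction on the length of the monomial, all these terms
belong to $\cH_0x+\cH_0y$.
\end{proof}

For $D_1,D_2\in\cH$ consider the vector field $\xi=(D_1x,D_2y)$ on $V\times V$, and put
\[\tau=\tr\bigl(w\mapsto(\partial^1_wD_1)x+(\partial^2_wD_2)y\bigr),\qquad
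j=\frac{e^\xi-1}{\xi}\,\tau,\]
where $\partial^1$ and $\partial^2$ are the derivatives in $x$ and in $y$. The series $\tau$, $j$ and $d$ are
traces of operators. Specialising these operators to Lie algebras and passing to the quotient by commutators, we
obtain series of cyclic words $\tau^\flat$, $j^\flat$ and $d^\flat$. The first two depend only on $D_1^\flat$ and
$D_2^\flat$.

We need the solution of the Kashiwara--Vergne problem \cite{AM,AT} in the following form: {\em there exist Lie
series $a_1,a_2$ with rational coefficients such that, for $D_i^\flat=\ad_{a_i}$,}
\begin{equation}\label{KV.eq}
(e^\xi m)^\flat=x+y,\qquad j^\flat=d^\flat(x+y)-d^\flat(x)-d^\flat(y).
\end{equation}
This is \cite[Theorem~2.1 and Proposition~2.2]{AET}, applied to an even rational associator \cite{Dr}. (The
divergence of \cite{AET} differs from $\tau^\flat$ by the antipode, which is immaterial as $d$ is even.)

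\begin{prop}\label{mult.prop}
If $V$ is not exceptional, $\Duf$ is multiplicative on $S(V)^{\h(V)}$.
\end{prop}
\begin{proof}
Choose $D_i\in\cH$ with $D_i^\flat=\ad_{a_i}$. Suppose that $e^\xi m=x+y+u+\cdots$, where $u$ is the error term of the
lowest degree. Then $u^\flat=0$, so $u=D'_1x+D_2'y$ with $D_i'\in\cH_0$ by Lemma~\ref{lift.lem}. Replacing $D_i$ by
$D_i-D_i'$ removes $u$ and changes neither the terms of lower degree nor $D_i^\flat$. In the limit we obtain
$e^\xi m=x+y$. By (\ref{KV.eq}), the series
\[t=j+e^\xi\bigl(d(x)+d(y)\bigr)-d(x+y)\]
specialises to the zero series of cyclic words. After subtracting commutators of operators, we see that it is the
trace of a null operator.

Let $\varphi,\psi$ be invariants and $\theta=\varphi\otimes\psi$. Write $\xi=\sum h_iX_i$, where the $h_i$ are functions
and each $X_i$ is an element of $\h(V)$ acting on one of the two factors. Then $\tau=\sum X_ih_i$, so that
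$(\xi+\tau)\chi=\sum X_i(h_i\chi)$ is annihilated by $\theta$ for any function $\chi$ on $V\times V$. As
$e^{\xi+\tau}=e^je^\xi$, it follows that
\[\langle\theta,\chi\rangle=\langle\theta,e^je^\xi\chi\rangle.\]
Now let $\chi$ be a function on $Q$, written in exponential coordinates. We have
\begin{align*}
\langle\Duf(\varphi)\Duf(\psi),\chi\rangle
&=\langle\theta,e^{d(x)+d(y)}\chi(m(x,y))\rangle\\
&=\langle\theta,e^{t}\,e^{d(x+y)}\chi(x+y)\rangle
=\langle\varphi\psi,e^d\chi\rangle=\langle\Duf(\varphi\psi),\chi\rangle,
\end{align*}
where the third equality is Proposition~\ref{trace.prop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.thm}]
Part i) has already been proved. Put $\h=\h(V)$ and consider the reduced pair induced on $\exp W$. Applying
Lemma~\ref{split.lem} for as long as possible, we obtain a decomposition into ideals of $V$
\[W=I_1\oplus\cdots\oplus I_k\oplus W',\qquad
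S(V)^\h=F[c_1,\ldots,c_k]\otimes S(W')^\h,\]
where $I_i\cong\M$ and $W'$ is not exceptional.

This decomposition is canonical. The ideal $W'$ consists of the elements of $W$ that commute with all the $I_i$. An
ideal $I\subseteq W$ isomorphic to $\M$ and different from all the $I_i$ would commute with them. It would then lie in
$W'$ and make $W'$ exceptional. So the $I_i$ are precisely the ideals mentioned in ii).

The restriction of $\Duf$ to $S(W')$ is the Duflo map of $W'$, and $S(W')^\h\subseteq S(W')^{\h(W')}$. By
Proposition~\ref{mult.prop}, $\Duf$ is multiplicative on $S(W')^\h$. The centre is commutative and associative, so this
restriction extends to a homomorphism $S(V)^\h\to\cen(U(V))$ which sends $c_i$ to $\Duf(c_i)$. It preserves leading terms
and, therefore, is bijective by i). Being canonical, it commutes with the Galois group and descends to any field of
definition of $V$. This proves iii), and also the sufficiency in ii).

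For the necessity it is enough to consider $V=\M$. Normalise the invariant quadratic form $r^2$ so that the non-zero
eigenvalues of $\ad_v$ are $\pm2r\sqrt{-1}$, each with multiplicity three. Then
\[e^d=\Bigl(\frac{\sin r}{r}\Bigr)^3=1-\frac{r^2}{2}+\frac{13r^4}{120}-\cdots.\]
Rescale $c$ so that it acts on functions as the Laplacian $\Delta$. In dimension seven, $\Delta r^2=14$ and
$\Delta^2r^4=504$. So the counit of $U(\M)$ takes the value $-7$ on $\Duf(c)$, and the value $273/5\neq49$ on
$\Duf(c^2)$.
\end{proof}


\section{Centres and ideals in particular classes of algebras}\label{examples.sec}

Suppose that all the $\ad_v$ are nilpotent. Then $d=0$, and $V$ has no ideal isomorphic to $\M$. This gives the following
statement.

\begin{cor}
If $V$ is a Lie triple system, a nilpotent Sabinin algebra, or the Sabinin algebra of a commutative formal loop, then the
symmetrisation is an algebra isomorphism $S(V)^{\h(V)}\to\cen(U(V))$.
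\end{cor}

In the nilpotent case this isomorphism detects every ideal. Indeed, $\h(V)$ then consists of nilpotent operators, so $\g_0$
acts by nilpotent operators on each term of the Poincar\'e--Birkhoff--Witt filtration. By Engel's theorem, every non-zero
ideal of $U(V)$ contains $\sigma(\varphi)$ for some non-zero invariant $\varphi$.

Let $V$ be a Malcev algebra, considered as the Sabinin algebra of its formal Moufang loop. The identities of \cite{PS} show
that $\g_0$ is spanned by the fields $\lambda_a-\rho_a$ and $[\lambda_a,\rho_b]$. Their linear parts are multiples of $\ad_a$
and of $\ad_{[a,b]}-[\ad_a,\ad_b]$. Hence $\h(V)$ is generated by $\ad V$.

\begin{cor}
For every finite-dimensional Malcev algebra $V$ of characteristic zero, the centre of $U(V)$ is isomorphic to the algebra of
the elements of $S(V)$ annihilated by $\ad V$.
\end{cor}

Finally, we return to simple algebras. The scarcity of ideals observed in \cite{MP1} has the following counterpart for the
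centre, which requires no identities at all.

\begin{cor}
Let $V$ be a finite-dimensional simple Sabinin algebra of dimension greater than one over an algebraically closed field $F$
of characteristic zero. If $V$ is a Lie algebra or $V\cong\M$, then $U(V)$ has infinitely many maximal ideals generated
modulo the others' complement by central characters; more precisely, it has a central element $z$ such that the ideals
$(z-\mu)U(V)$, $\mu\in F$, are proper and pairwise comaximal. In all other cases $\cen(U(V))=F$.
\end{cor}
\begin{proof}
In the first case let $z$ be the image of the Casimir element. The ideals $(z-\mu)U(V)$ are proper because the graded algebra
of $U(V)$ is a domain, and they are clearly comaximal.

Conversely, if the centre is larger than $F$, then $W\neq0$ by Theorem~\ref{main.thm}, so $W=V$. As $V$ is an irreducible
$\h(V)$-module, Lemma~\ref{nil.lem} gives $\h(V)^{(1)}=0$. By Lemma~\ref{CS.lem}, $V$ is a simple Malcev algebra, that is, a
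Lie algebra or $\M$.
\end{proof}


\end{document}
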